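\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Power bounded operators and orbit reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a power bounded operator on a complex Hilbert space. We show that an operator $S$ which maps every vector into the closure of its $T$-orbit is a strong limit of powers of $T$. This answers a question of Hadwin, Iona\c{s}cu and Yousefi, who proved it for polynomially bounded operators. It is enough to assume the condition for a somewhere dense set of vectors. Moreover, the theorem holds on every complex Banach space not containing $c_0$, and also for commuting tuples, $C_0$-semigroups and abelian groups. As a consequence, a separable complex Banach space contains $c_0$ if and only if it carries a power bounded operator which is not orbit reflexive.
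\end{abstract}

\maketitle

\section{Introduction}

By von Neumann's double commutant theorem, an operator which can be approximated by elements of a unital $*$-algebra at each single vector can be approximated by them at any finite number of vectors simultaneously. Hadwin, Nordgren, Radjavi and Rosenthal \cite{HNRR} studied the same property for the set of powers of one operator.

Let $X$ be a complex Banach space. An operator $T\in B(X)$ is called \emph{orbit reflexive} if every $S\in B(X)$ satisfying
\begin{equation}\label{eq:local}
Sx\in\ov{\{T^nx:n\ge0\}}
\end{equation}
for all $x\in X$ belongs to the closure of $\{T^n:n\ge 0\}$ in the strong operator topology (SOT). It is called \emph{null-orbit reflexive} if the same is true with $\{0,I,T,T^2,\dots\}$ in place of the set of powers. Orbit reflexivity is related to closed invariant subsets as the usual reflexivity of operators is related to closed invariant subspaces. The main known sufficient conditions are the following, see \cite{HNRR}, \cite{MV} and \cite{HIY1}, respectively.

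\begin{theorem}\label{thm:known}
An operator $T\in B(X)$ is orbit reflexive in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is a Hilbert space and $T$ is normal, compact, algebraic or a contraction;
\item[(ii)] $\sum_n\|T^n\|^{-1}<\infty$, or $X$ is a Hilbert space and $\sum_n\|T^n\|^{-2}<\infty$;
\item[(iii)] $X$ is a Hilbert space and $T$ is polynomially bounded.
\end{itemize}
\end{theorem}

The first Hilbert space operators which are not orbit reflexive were found more than twenty years after \cite{HNRR}, by Grivaux and Roginskaya \cite{GR} and by M\"uller and Vr\v{s}ovsk\'y \cite{MV}. Further examples come from the recent negative solution of the invariant subset problem \cite{BCNR}. Badea \cite{B} showed that in such examples the norms $\|T^n\|$ may grow arbitrarily slowly.

This leaves the case of bounded powers. Hadwin, Iona\c{s}cu and Yousefi \cite[Question 4]{HIY1} asked whether every power bounded Hilbert space operator is orbit reflexive or null-orbit reflexive. Their proof of (iii) rests on Mlak's theorem, by which a polynomially bounded operator is similar to the direct sum of a unitary operator and an operator whose powers tend weakly to zero. The first summand is treated by the spectral theorem and the second one by the Baire category theorem. Mlak's theorem does not apply to power bounded operators, which need not be polynomially bounded, see \cite{Fo}, \cite{Le}. Outside Hilbert spaces the spectral theorem is not available even for invertible isometries.

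We answer both parts of the question positively, see Corollary \ref{cor:single}. In fact, $S$ is a strong limit of powers of $T$ as soon as \eqref{eq:local} holds on a somewhere dense set. This is true for all power bounded operators on Banach spaces which do not contain $c_0$, e.g., on reflexive spaces and on $L^1$, and for operators with relatively weakly compact orbits on arbitrary spaces. We prove the same for commuting tuples of power bounded operators, for bounded $C_0$-semigroups and for bounded abelian groups, see Theorem \ref{thm:main}. (Orbit reflexivity of tuples was considered in \cite{TZ}, and commuting families of normal operators in \cite[Proposition 3]{HNRR}.) Neither the assumption on the space nor the boundedness of the powers can be relaxed, see Corollaries \ref{cor:c0} and \ref{cor:growth}.

As in \cite{HNRR}, we start with a category argument. It reduces the problem to limit points of orbits, which we study in the isometric asymptote, a construction going back to Sz.-Nagy \cite{SzN}, see K\'erchy \cite{Ke}. The main step is to pass from one vector to two. For small $t\in\CC$ we choose a power $P_t$ of $T$ which is very close to $S$ at the vector $x+ty$, and we consider the errors $Sy-P_ty$ in the asymptote. If they do not converge as $t\to0$, then they produce a copy of $c_0$. If they do converge, then the limit is a complex tangent vector to an orbit closure, and such a vector is zero by Liouville's theorem. The role of $c_0$ is similar to that in Kadets' theorem on integrals of almost periodic functions \cite{Ka}, see also Farkas and Kreidler \cite{FK}.

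\section{Limit sets of bounded semigroups}

All spaces are complex unless stated otherwise. In this section $\cT\subset B(X)$ is a bounded commutative semigroup containing the identity. Passing to the equivalent norm $\sup_{P\in\cT}\|Pz\|$, we assume that $\cT$ consists of contractions.

\begin{definition}
The \emph{limit set} of $z\in X$ is
$$
\omega(z)=\omega_{\cT}(z)=\bigcap_{P\in\cT}\ov{P\cT z}.
$$
\end{definition}

For the powers of an operator this is the set of all cluster points of the sequence $(T^nz)$. If $\cT$ is a group, then $\omega(z)=\ov{\cT z}$.

Let $|z|=\inf_{P\in\cT}\|Pz\|$. Since $\|PQz\|\le\min\{\|Pz\|,\|Qz\|\}$, this is a seminorm and $|Pz|=|z|$ for all $P\in\cT$. Consider the vector space of formal fractions $P^{-1}z$ $(P\in\cT,z\in X)$, where $P^{-1}z=Q^{-1}w$ means that $RQz=RPw$ for some $R\in\cT$. The formula $|P^{-1}z|=|z|$ defines a seminorm on it. Dividing by its kernel and completing, we obtain a Banach space $\wt X$, the \emph{isometric asymptote}, and a linear mapping $J:X\to\wt X$ with $\|Jz\|=|z|$. Each $P\in\cT$ induces an invertible isometry $\wt P$ of $\wt X$ with $\wt PJ=JP$. Denote by $G$ the abelian group generated by these isometries.

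Since $G$ is an abelian group of isometries, for all $a,b\in\wt X$ with $a\in\ov{Gb}$ we have
\begin{equation}\label{eq:group}
\ov{Ga}=\ov{Gb}\qquad\text{and}\qquad \|ha-a\|=\|hb-b\|\quad(h\in G).
\end{equation}

The first lemma allows us to return from $\wt X$ to $X$.

\begin{lemma}\label{lem:limit}
Let $z\in X$, $u\in\omega(z)$ and $Y=\ov{\lin}\,\cT u$. Then:
\begin{itemize}
\item[(i)] $J$ is isometric on $Y$;
\item[(ii)] $\ov{GJz}=\ov{GJu}=J(\ov{\cT u})$;
\item[(iii)] for every $\e>0$ there exists $Q\in\cT$ such that
$$
\|Pz-u\|\le\|J(Pz-u)\|+\e\qquad(P\in Q\cT).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $w\in X$, the norms of the elements of $P\cT w$ lie between $|w|$ and $\|Pw\|$. So every element of $\omega(w)$ has norm $|w|$. Let $W\in\lin\cT$ and $P\in\cT$. Then $PWu\in\omega(PWz)$, and so $\|PWu\|=|PWz|=|Wz|$. This does not depend on $P$. Hence $|Wu|=\|Wu\|$.
\smallskip

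(ii) Clearly $Ju\in\ov{GJz}$, which gives the first equality by \eqref{eq:group}. Let $P\in\cT$ and $\e>0$. Choose $Q\in\cT$ with $\|Qz-u\|<\e$ and then $R\in\cT$ with $\|PQRz-u\|<\e$. We have
$$
\|JRu-\wt P^{-1}Ju\|\le\|PRu-u\|\le\|PR(u-Qz)\|+\|PQRz-u\|<2\e.
$$
The set $J(\ov{\cT u})$ is closed by (i), so it contains $\wt P^{-1}Ju$. It is also invariant under $\wt P_1$ for all $P_1\in\cT$. Every element of $G$ has the form $\wt P_1\wt P^{-1}$, and therefore $\ov{GJu}\subset J(\ov{\cT u})$. The opposite inclusion is clear.
\smallskip

(iii) By (ii) there exists $z'\in Y$ with $|z-z'|=0$. Choose $Q\in\cT$ with $\|Q(z-z')\|<\e$. For $P\in Q\cT$ we have $Pz'-u\in Y$, and so by (i),
$$
\|Pz-u\|\le\|Pz'-u\|+\e=\|J(Pz-u)\|+\e.
$$
\end{proof}

The next lemma says that orbit closures have no complex tangents. It is related to the theorem of Bohnenblust and Karlin \cite{BK} that the identity is a vertex of the unit ball of a complex Banach algebra. The proof uses the approximation argument familiar from the Hille--Yosida theorem.

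\begin{lemma}\label{lem:tangent}
Let $a,r\in\wt X$ and let $a_t\in\ov{Ga}$ for $t\in\CC$, $0<|t|\le1$. Suppose that
$$
\lim_{t\to0}\frac{a_t-a}{t}=r.
$$
Then $r=0$.
\end{lemma}

\begin{proof}
Choose $V_t\in G$ with $\|V_ta-a_t\|\le|t|^2$, and set $V_0=I$. Then $(V_ta-a)/t\to r$. We work in the space $Z=\ov{\lin}\,Ga$, which contains $r$.

Let $\mathcal K$ be the convex cone generated by the operators $g-I$, $g\in G$. For $c\ge0$ we have $\|e^{c(g-I)}\|\le e^{-c}e^{c}=1$. So $\|e^B\|\le1$ for all $B\in\mathcal K$. For $B,B'\in\mathcal K$ we have
\begin{equation}\label{eq:duhamel}
e^Ba-e^{B'}a=\int_0^1e^{sB+(1-s)B'}(Ba-B'a)\,ds,
\end{equation}
and so $\|e^Ba-e^{B'}a\|\le\|Ba-B'a\|$.

Let $\zeta\in\CC$. There exists a sequence $(B_k)$ in $\mathcal K$ with $B_ka\to\zeta r$, namely $B_k=k(V_{\zeta/k}-I)$ for $k\ge|\zeta|$. By the last inequality, for every such sequence the vectors $e^{B_k}a$ converge to a limit which depends only on $\zeta$. The operators $e^{B_k}$ are contractions commuting with $G$. Hence they converge strongly on $Z$ to a contraction $E(\zeta)$, which commutes with $G$ and depends only on $\zeta$.

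Adding two such sequences we get $E(\zeta+\zeta')=E(\zeta)E(\zeta')$. Moreover, $e^{sB_k}\to E(s\zeta)$ strongly for all $s\ge0$. So \eqref{eq:duhamel} with $B=B_k$, $B'=0$ and dominated convergence give
$$
E(\zeta)a-a=\zeta\int_0^1E(s\zeta)r\,ds.
$$
In particular, $E(\zeta)a\to a$ as $\zeta\to0$, and so $E(\zeta)\to I$ strongly on $Z$. The same formula now shows that $(E(\zeta)a-a)/\zeta\to r$. By the group law, $\zeta\mapsto E(\zeta)a$ is an entire function with derivative $E(\zeta)r$. It is bounded, so $r=0$ by Liouville's theorem.
\end{proof}

\begin{definition}
We say that $\cT$ satisfies \emph{condition} (C) if either $X$ has no subspace isomorphic to $c_0$, or $\cT z$ is relatively weakly compact for every $z\in X$.
\end{definition}

Recall that a series $\sum_je_j$ is weakly unconditionally Cauchy if and only if the sums $\sum_{j\in F}e_j$ over finite sets $F\subset\NN$ are uniformly bounded. By the Bessaga--Pe\l czy\'nski theorem, $X$ does not contain $c_0$ if and only if every such series in $X$ converges, see \cite[Chapter V]{D}. It follows that condition (C) passes from $\cT$ to the semigroup $\{P\oplus P:P\in\cT\}$ on $X\oplus X$. Clearly it also passes to subsemigroups.

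\begin{lemma}\label{lem:series}
Let $\cT$ satisfy {\rm (C)}. Let $u,z,e_1,e_2,\ldots\in X$ and $c>0$ be such that
$$
\dist\Bigl(z+\sum_{j\in F}e_j,\ \cT u\Bigr)\le c\,2^{-\min F}
$$
for all non-empty finite sets $F\subset\NN$. Then $\|e_j\|\to0$.
\end{lemma}

\begin{proof}
The set $\Sigma$ of all finite sums $\sum_{j\in F}e_j$ is bounded, so the series $\sum_je_j$ is weakly unconditionally Cauchy. If $X$ does not contain $c_0$, then it converges.

Suppose that $\cT u$ is relatively weakly compact. Let $\Sigma_m$ be the finite set of the sums with $F\subset\{1,\dots,m\}$, including the empty sum. Every element of $\Sigma$ is within distance $c2^{-m}$ of the relatively weakly compact set $\Sigma_m+(\{0\}\cup(\cT u-z))$. Since $m$ is arbitrary, $\Sigma$ is relatively weakly compact by Grothendieck's lemma \cite[Chapter XIII, Lemma 2]{D}. The partial sums of any subseries of $\sum_je_j$ are weakly Cauchy and lie in $\Sigma$, so they converge weakly. By the Orlicz--Pettis theorem \cite[Chapter IV]{D}, the series converges in norm.
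\end{proof}

\section{Orbit reflexivity}

We keep the notation of the previous section. Limit sets of pairs are taken with respect to the diagonal action of $\cT$ on $X\oplus X$. The following theorem is the main step.

\begin{theorem}[From one vector to two]\label{thm:two}
Let $\cT$ satisfy {\rm (C)} and let $x,y,u,v\in X$. Suppose that
$$
u+tv\in\omega(x+ty)
$$
for all $t$ in a neighbourhood of $0$ in $\CC$. Then $(u,v)\in\omega((x,y))$.
\end{theorem}

\begin{proof}
Multiplying $y$ and $v$ by a small positive number, we may assume that the hypothesis holds for $|t|\le1$. Let $P_0\in\cT$ and $\e>0$. By Lemma \ref{lem:limit} (iii) there exists $Q\in\cT$ such that
\begin{equation}\label{eq:return}
\|P(x+y)-(u+v)\|\le\bigl\|J\bigl(P(x+y)-(u+v)\bigr)\bigr\|+\e\qquad(P\in Q\cT).
\end{equation}
For $0<|t|\le1$ choose $P_t\in P_0Q\cT$ with
$$
\|P_t(x+ty)-(u+tv)\|\le|t|^2.
$$
Set $r_t=J(v-P_ty)$ and $c=\|y\|+\|v\|+1$. Then
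\begin{equation}\label{eq:first}
\|P_tx-u\|\le c|t|
\end{equation}
and
\begin{equation}\label{eq:second}
\Bigl\|\frac{JP_tx-Ju}{t}-r_t\Bigr\|\le|t|.
\end{equation}

For $h\in G$ write $\Delta(h)=\|hJx-Jx\|$. Clearly $\Delta(hh')\le\Delta(h)+\Delta(h')$. Both $JP_tx$ and $Ju$ belong to $\ov{GJx}$, so by \eqref{eq:group} the operator $h$ moves each of them exactly by $\Delta(h)$. Hence \eqref{eq:second} gives
\begin{equation}\label{eq:move}
\|hr_t-r_t\|\le\frac{2\Delta(h)}{|t|}+2|t|\qquad(h\in G).
\end{equation}

\medskip
\noindent{\bf Claim.} The limit $r=\lim_{t\to0}r_t$ exists in $\wt X$.
\smallskip

Suppose not. Then there exists $\delta>0$ such that $\|r_s-r_t\|\ge\delta$ for some arbitrarily small non-zero $s,t$. So we can choose inductively non-zero numbers $s_j,t_j$ $(j\ge1)$ such that
$$
\|r_{s_j}-r_{t_j}\|\ge\delta,\qquad\rho_j\le2^{-j},\qquad\rho_{j+1}\le2^{-j-1}\mu_j,
$$
where $\rho_j=\max\{|s_j|,|t_j|\}$ and $\mu_j=\min\{|s_j|,|t_j|\}$. Note that
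$$
\sum_{i>j}\rho_i\le2\rho_{j+1}\le2^{-j}\mu_j.
$$
Define
$$
g_j=\wt P_{s_j}^{-1}\wt P_{t_j}\in G,\qquad
d_j=g_jJy-Jy=\wt P_{s_j}^{-1}(r_{s_j}-r_{t_j}).
$$
Then $\|d_j\|\ge\delta$. On the other hand, by \eqref{eq:first},
$$
\Delta(g_j)=\|JP_{t_j}x-JP_{s_j}x\|\le2c\rho_j.
$$

For a finite set $F\subset\NN$ let $g_F=\prod_{i\in F}g_i$, where $g_\emptyset=I$. Suppose that all elements of $F$ are greater than $j$. Then $\Delta(g_F)\le2c\,2^{-j}\mu_j$. Applying \eqref{eq:move} to $s_j$ and $t_j$ and using the commutativity of $G$, we get
$$
\|g_Fd_j-d_j\|\le\frac{4\Delta(g_F)}{\mu_j}+4\rho_j\le12c\,2^{-j}.
$$
Let $b=J(x+y)$ and $b_j=g_jb-b$. Then $\|b_j-d_j\|=\Delta(g_j)\le2c\,2^{-j}$. So for the same sets $F$,
\begin{equation}\label{eq:almost}
\|g_Fb_j-b_j\|\le16c\,2^{-j}.
\end{equation}

Now let $F\subset\NN$ be any non-empty finite set. We have the telescoping sum
$$
g_Fb-b=\sum_{j\in F}g_{\{i\in F:\,i>j\}}\,b_j,
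$$
and so by \eqref{eq:almost},
\begin{equation}\label{eq:sums}
\Bigl\|b+\sum_{j\in F}b_j-g_Fb\Bigr\|\le32c\,2^{-\min F}.
\end{equation}
Apply Lemma \ref{lem:limit} to $u+v\in\omega(x+y)$. The mapping $J$ is isometric on $Y=\ov{\lin}\,\cT(u+v)$, and $Gb\subset J(\ov{\cT(u+v)})$. So there are $z,e_j\in Y$ with $Jz=b$ and $Je_j=b_j$, and \eqref{eq:sums} implies
$$
\dist\Bigl(z+\sum_{j\in F}e_j,\ \cT(u+v)\Bigr)\le32c\,2^{-\min F}.
$$
By Lemma \ref{lem:series}, $e_j\to0$. Hence $b_j\to0$ and $d_j\to0$, which contradicts $\|d_j\|\ge\delta$. The Claim is proved.
\medskip

By the Claim and \eqref{eq:second}, we have $(JP_tx-Ju)/t\to r$. Since $JP_tx\in\ov{GJx}=\ov{GJu}$, Lemma \ref{lem:tangent} gives $r=0$. Together with \eqref{eq:first}, this shows that
$$
J\bigl(P_t(x+y)-(u+v)\bigr)=J(P_tx-u)-r_t\to0\qquad(t\to0).
$$
By \eqref{eq:return} and \eqref{eq:first}, for $t$ small enough we have $\|P_tx-u\|<\e$ and $\|P_ty-v\|<2\e$. Since $P_t\in P_0\cT$ and $P_0,\e$ were arbitrary, $(u,v)\in\omega((x,y))$.
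\end{proof}

\begin{corollary}\label{cor:open}
Let $\cT$ satisfy {\rm (C)} and let $A,S\in B(X)$. Suppose that $Sx\in\omega(Ax)$ for all $x$ in a non-empty open set $U\subset X$. Then $S$ belongs to the SOT-closure of $\cT A$.
\end{corollary}

\begin{proof}
Let $x\in U$ and $y\in X$. For small $t\in\CC$ we have $Sx+tSy\in\omega(Ax+tAy)$. By Theorem \ref{thm:two}, $(Sx,Sy)\in\omega((Ax,Ay))$. So the operators $A\oplus A$ and $S\oplus S$ satisfy the assumptions of the corollary on $X\oplus X$, with the open set $U\times X$.

By induction, the same holds for the direct sums of $N=2^k$ copies, with the open set $U\times X^{N-1}$. Thus any $N-1$ vectors $Sy_1,\dots,Sy_{N-1}$ can be simultaneously approximated by $PAy_1,\dots,PAy_{N-1}$ with $P\in\cT$.
\end{proof}

For $C_0$-semigroups we also have to deal with bounded time intervals.

\begin{lemma}\label{lem:compact-time}
Let $(T(s))_{s\ge0}$ be a $C_0$-semigroup on $X$, let $S\in B(X)$ and $N>0$. Suppose that $Sx\in\{T(s)x:0\le s\le N\}$ for all $x$ in a non-empty open set $U$. Then $S=T(s_0)$ for some $s_0\in[0,N]$.
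\end{lemma}

\begin{proof}
We may assume that $S\ne T(N)$ and, shrinking $U$, that $Sx\ne T(N)x$ for all $x\in U$. Let $\sigma(x)$ be the least $s\in[0,N]$ with $Sx=T(s)x$. The function $\sigma$ is lower semicontinuous on the Baire space $U$, so it is continuous at some point $x\in U$. Let $s_0=\sigma(x)$.

Let $L$ be the generator of the semigroup and $R=(\lambda-L)^{-1}$, where $\lambda$ is in the resolvent set. The function $s\mapsto RT(s)x$ is continuously differentiable, and its derivative at $s_0$ is $w=LRSx$. If $w=0$, then $RSx$ is fixed by the semigroup, and so is $Sx$ since $R$ is injective. This would give $T(N)x=T(N-s_0)Sx=Sx$. Hence $w\ne0$.

Let $y\in X$ and $s_t=\sigma(x+ty)$ for small $t\in\CC\setminus\{0\}$. Then $s_t\to s_0$ as $t\to0$, and
$$
\frac{s_t-s_0}{t}\,\bigl(w+o(1)\bigr)=R\,\frac{T(s_t)x-T(s_0)x}{t}=R\bigl(Sy-T(s_t)y\bigr)\to R\bigl(Sy-T(s_0)y\bigr).
$$
Since $w\ne0$, the quotient $(s_t-s_0)/t$ converges. It is real for real $t$ and purely imaginary for purely imaginary $t$, so its limit is $0$. Therefore $Sy=T(s_0)y$.
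\end{proof}

A set is called \emph{somewhere dense} if its closure has non-empty interior.

\begin{theorem}[Orbit reflexivity of bounded semigroups]\label{thm:main}
Let $X$ be a complex Banach space and let $\cT\subset B(X)$ be one of the following:
\begin{itemize}
\item[(a)] the set $\{T_1^{n_1}\cdots T_d^{n_d}:n_1,\dots,n_d\ge0\}$, where $T_1,\dots,T_d$ are commuting power bounded operators;
\item[(b)] a bounded $C_0$-semigroup $\{T(s):s\ge0\}$;
\item[(c)] a bounded abelian group of invertible operators.
\end{itemize}
Suppose that $X$ does not contain $c_0$, or that $\cT$ has relatively weakly compact orbits. Then the following statements are equivalent for $S\in B(X)$:
\begin{itemize}
\item[(i)] $S$ belongs to the SOT-closure of $\cT$;
\item[(ii)] $Sx\in\ov{\cT x}$ for all $x\in X$;
\item[(iii)] $Sx\in\ov{\cT x}$ for all $x$ in a somewhere dense subset of $X$.
\end{itemize}
\end{theorem}

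\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Assume (iii). The statement does not depend on the choice of an equivalent norm, so the previous results apply.

For every non-empty bounded set $\mathcal M\subset B(X)$ the function $x\mapsto\dist(Sx,\mathcal Mx)$ is Lipschitz, and so the set $\{x:Sx\in\ov{\mathcal Mx}\}$ is closed. In particular,
$$
E=\{x\in X:Sx\in\ov{\cT x}\}
$$
has non-empty interior.
\smallskip

(a) For $D\subset\{1,\dots,d\}$ let $\cT_D$ be the semigroup generated by $I$ and the operators $T_i$, $i\in D$. For $A\in\cT$ let
$$
E_{D,A}=\{x\in X:Sx\in\omega_{\cT_D}(Ax)\}.
$$
These are countably many closed sets. We show that they cover $E$.

Let $x\in E$. Then $Sx=\lim_kT_1^{n_1(k)}\cdots T_d^{n_d(k)}x$ for some exponents $n_i(k)$. Passing to a subsequence, we find a set $D$ such that $n_i(k)\to\infty$ for $i\in D$, while $n_i(k)=m_i$ is constant for $i\notin D$. Then $x\in E_{D,A}$, where $A=\prod_{i\notin D}T_i^{m_i}$.

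By the Baire category theorem, some $E_{D,A}$ has non-empty interior. By Corollary \ref{cor:open}, $S$ belongs to the SOT-closure of $\cT_DA\subset\cT$.
\smallskip

(b) The set $E$ is covered by the closed sets
$$
\{x:Sx\in\omega(x)\}\qquad\text{and}\qquad\{x:Sx=T(s)x\text{ for some }s\in[0,N]\}\quad(N\in\NN).
$$
One of them has non-empty interior, and (i) follows from Corollary \ref{cor:open} or from Lemma \ref{lem:compact-time}.
\smallskip

(c) Here $\omega(x)=\ov{\cT x}$, so Corollary \ref{cor:open} applies with $A=I$.
\end{proof}

In particular, we obtain the answer to \cite[Question 4]{HIY1}.

\begin{corollary}[Power bounded operators]\label{cor:single}
Every power bounded operator on a complex Hilbert space is orbit reflexive and null-orbit reflexive. The same is true on every complex Banach space not containing $c_0$, and for operators with relatively weakly compact orbits on every complex Banach space.
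\end{corollary}

\begin{proof}
Orbit reflexivity is the implication (ii)$\Rightarrow$(i) of Theorem \ref{thm:main} for $d=1$. Suppose that $Sx\in\{0\}\cup\ov{\{T^nx:n\ge0\}}$ for all $x$ and that $S\ne0$. Then \eqref{eq:local} holds on the non-empty open set $X\setminus\ker S$, and we can use (iii)$\Rightarrow$(i).
\end{proof}

\section{Examples: sharpness of the assumptions}

We first show that Theorem \ref{thm:main} fails on $c_0$, even if one tests $k$ vectors at a time. The idea of letting a sequence of functionals run through all directions of a finite-dimensional space is taken from Aug\'e \cite{A}, where it is used to construct operators which are not power bounded.

\begin{example}\label{ex:c0}
Let $k\in\NN$. Take a countable dense set of norm one functionals on the Euclidean space $\CC^{k+1}$. Arrange its elements in a sequence $(f_j)_{j\ge1}$ in which each of them fills arbitrarily long blocks of consecutive terms. For $\xi\in\CC^{k+1}$ let
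$$
w_\xi=(0,f_1(\xi),f_2(\xi),\dots)\in\ell^\infty,
$$
where the coordinates are indexed by $j\ge0$. The space $X=c_0+\{w_\xi:\xi\in\CC^{k+1}\}$ contains $c_0$ as a subspace of finite codimension. So it is closed in $\ell^\infty$ and isomorphic to $c_0$.

Let $\lambda_0=-1$ and $\lambda_j=e^{2\pi i/3^j}$ for $j\ge1$. Define
$$
Tz=(\lambda_0z_0,\lambda_1z_1,\lambda_2z_2,\dots),\qquad Sz=(-z_0,z_1,z_2,\dots).
$$
Since $\lambda_j\to1$, we have $T^{\pm1}z-z\in c_0$ for all $z\in X$. Hence $T$ is an invertible isometry of $X$.

Let $z^1,\dots,z^k\in X$, where $z^l-w_{\xi_l}\in c_0$. Let $\e>0$ and $N\in\NN$. Some functional of norm one vanishes at $\xi_1,\dots,\xi_k$. By the choice of $(f_j)$, there exists $m$ such that $|z^l_j|<\e$ for all $l$ and $m<j\le m+N$. We have $\lambda_0^{3^m}=-1$, $\lambda_j^{3^m}=1$ for $1\le j\le m$, and $|\lambda_j^{3^m}-1|\le2\pi3^{-N}$ for $j>m+N$. So
$$
\|T^{3^m}z^l-Sz^l\|\le2\e+2\pi3^{-N}\|z^l\|\qquad(l=1,\dots,k).
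$$
Thus $S$ can be approximated by powers of $T$ at any $k$ vectors.

On the other hand, let $\eta_0,\dots,\eta_k$ be an orthonormal basis of $\CC^{k+1}$. Let $n\ge1$ and let $3^{j-1}$ be the largest power of $3$ dividing $n$. Then $|\lambda_j^n-1|=\sqrt3$, and so
$$
\max_l\|T^nw_{\eta_l}-Sw_{\eta_l}\|\ge\sqrt3\,\max_l|f_j(\eta_l)|\ge\sqrt{\frac{3}{k+1}}.
$$
Since $S\ne0$ and $S\ne I$, the operator $S$ is not in the SOT-closure of $\{0,I,T,T^2,\dots\}$. Hence $T$ is neither orbit reflexive nor null-orbit reflexive.
\end{example}

\begin{corollary}\label{cor:c0}
Let $X$ be a separable complex Banach space. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] every power bounded operator on $X$ is orbit reflexive;
\item[(ii)] every power bounded operator on $X$ is null-orbit reflexive;
\item[(iii)] $X$ has no subspace isomorphic to $c_0$.
\end{itemize}
\end{corollary}

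\begin{proof}
By Corollary \ref{cor:single}, (iii) implies (i) and (ii). By Sobczyk's theorem \cite[Chapter VII]{D}, every copy of $c_0$ in a separable space is complemented. So if (iii) fails, then $X$ is isomorphic to the direct sum of the space of Example \ref{ex:c0} and another space. The operators $T\oplus I$ and $S\oplus I$ show that (i) and (ii) fail.
\end{proof}

Combining Corollary \ref{cor:single} with Badea's examples, we can decide which upper bounds on the powers imply orbit reflexivity.

\begin{corollary}\label{cor:growth}
Let $(B_n)_{n\ge1}$ be a sequence of positive numbers and let $\mathcal C$ be the set of all $T\in B(\ell^2)$ with $\|T^n\|\le B_n$ for all $n\ge1$. Then all operators in $\mathcal C$ are orbit reflexive if and only if all operators in $\mathcal C$ are power bounded.
\end{corollary}

\begin{proof}
One implication is Corollary \ref{cor:single}. Suppose that some operator in $\mathcal C$ is not power bounded. Then $B_n>1$ for all $n$, and the numbers $\min\{B_{j_1}\cdots B_{j_s}:s\ge1,\ j_1+\dots+j_s=n\}$ are unbounded. By \cite[Corollary 9.5]{B}, these two conditions imply that $\mathcal C$ contains an operator $T$ for which every non-zero vector has a dense orbit. Then \eqref{eq:local} holds for all $x$ and all $S\in B(\ell^2)$, whereas the strong limits of powers of $T$ commute with each other.
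\end{proof}

\begin{remark}
(a) Theorem \ref{thm:main} is false for real spaces, where Lemma \ref{lem:tangent} has no analogue. If $T$ is a rotation of $\RR^2$ of infinite order, then every reflection satisfies \eqref{eq:local}. The orbit reflexive real matrices are described in \cite{HIY2}.

(b) Theorem \ref{thm:main} does not extend to all bounded commutative semigroups. On $\CC^2\oplus\CC^2$ let $N_V(\xi,\eta)=(V\eta,0)$ and $\cT=\{0,I\}\cup\{N_V:V\in SU(2)\}$. This is a compact commutative semigroup. Since $SU(2)$ acts transitively on spheres, the operator $S=N_{iI}$ satisfies $Sx\in\cT x$ for all $x$. However, $S\notin\cT$.
\end{remark}

\end{document}
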